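# A short direct proof of the Enger–Pfaffelhuber convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enger and Pfaffelhuber deduce their convergence theorem for slow–fast Markov processes from Kurtz's stochastic averaging theorem. We give a direct proof based on one inequality. At deterministic times it identifies the limit, and at consecutive exit times it gives tightness. The proof needs no averaging theorem, second moments, approximation of test functions or reduction to real-valued processes, and it does not invoke the tightness criteria of Aldous or Kurtz. It also determines exactly how large the domain of the limiting generator must be, which the original statement leaves implicit.

## 1. The theorem

We use the setting of [5, Section 2], following the arXiv version. Let $E,F$ be Polish spaces and let $d$ be a complete metric on $E$. Let $X^N=(V^N,Z^N)$ be Markov processes on $E\times F$ with generators
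$$G^N=G_0^N+N^{1/2}G_1^N+NG_2^N .$$
Thus $\varphi(X^N_t)-\int_0^tG^N\varphi(X^N_s)\,ds$ is a martingale for the filtration $(\mathcal F^N_t)$ of $X^N$ whenever $\varphi\in\mathcal D(G^N)$. The coordinate $V^N$ is slow, meaning that $G_2^Nf=0$ if $f$ depends only on $v$. Its paths are càdlàg. Tightness and limit points refer to the Skorokhod $J_1$ topology on $D_E[0,\infty)$.

Let $G:\mathcal D(G)\to C_b(E)$ be linear, with $\mathcal D(G)\subseteq C_b(E)\cap\mathcal D(G^N)$. The hypotheses of [5, Theorem 1] are as follows.

**(C) Compact containment.** For all $\eta,T>0$ there is a compact $K\subseteq E$ with
$$\inf_N\mathbb P(V^N_t\in K\text{ for all }t\le T)>1-\eta .$$

**(P) Perturbed test functions.** For each $f\in\mathcal D(G)$ there are $g_N,h_N\in\mathcal D(G^N)$ such that, for every $T>0$, as $N\to\infty$,
$$N^{-1/2}\,\mathbb E\sup_{t\le T}|g_N(X^N_t)|+N^{-1}\,\mathbb E\sup_{t\le T}|h_N(X^N_t)|\to0,$$
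$$N^{-1/2}\,\mathbb E\int_0^T|(G_0^Ng_N+G_1^Nh_N)(X^N_t)|\,dt+N^{-1}\,\mathbb E\int_0^T|G_0^Nh_N(X^N_t)|\,dt\to0,$$
$$\mathbb E\int_0^T|\varepsilon_f^N(X^N_t)|\,dt\to0,$$
where
$$\varepsilon_f^N=G_0^Nf+G_1^Ng_N+G_2^Nh_N+N^{1/2}(G_1^Nf+G_2^Ng_N)-Gf .$$

The text preceding the theorem in [5] takes $\mathcal D(G)$ to be "large enough", but the theorem states no condition. Tightness does need one, since (P) is vacuous when $\mathcal D(G)=\{0\}$. We use the following.

**(D) The domain determines point masses.** If $x\in E$ and a probability measure $\nu$ on $E$ satisfy $\int f\,d\nu=f(x)$ for all $f\in\mathcal D(G)$, then $\nu=\delta_x$.

**Theorem 1.** *Assume (C) and (P).*

*(a) For every limit point $V$ of $(V^N)$ and every $f\in\mathcal D(G)$, the process $f(V_t)-\int_0^tGf(V_s)\,ds$ is a martingale.*

*(b) If (D) holds, then $(V^N)$ is tight.*

This is [5, Theorem 1] at full strength: Section 4 shows that **every condition on the domain that makes that theorem true implies (D)**. In particular, (D) holds in the usual situations.

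* It holds if $\mathcal D(G)$ is measure determining. This covers $C_c^\infty(\mathbb R^n)$, which is used in the applications of [5]. It also covers any domain whose members approximate each function in $C_b(E)$ boundedly and uniformly on compact sets.
* It holds if the uniform closure of $\mathcal D(G)$ contains an algebra that separates points. Indeed, $\int(f-f(x))^2d\nu=0$ for every $f$ in that algebra, so the support of $\nu$ is $\{x\}$.

## 2. Previous proofs and what is new

The proof in [5] expands the generator and then cites Kurtz's averaging theorem [10, Theorem 2.1], which supplies both tightness and the identification of the limit. The related theorem of Hutzenthaler, Pfaffelhuber and Printz [7] is proved in the same way.

The simplest route we know that avoids averaging is the textbook one [6, Section 3.9]. It assumes an algebra of test functions, as do the recent results in [3, 4], and obtains tightness in three stages.

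1. Apply the martingale property to $f$ and $f^2$ to bound second moments of the increments of $f(V^N)$.
2. Deduce that $f(V^N)$ is tight from the criterion of Kurtz [6, Theorem 3.8.6] or of Aldous [1].
3. Transfer tightness from the processes $f(V^N)$ to $V^N$, using the Stone–Weierstrass theorem and [6, Theorem 3.9.1], or Jakubowski's theorem [8].

Stages 2 and 3 each rest on a substantial theorem. We replace all three stages, including those theorems, by a compactness argument for two random points of $E$ (Step 3 below) and a pigeonhole inequality (Step 4). This shorter proof and the optimal condition (D) are the contributions of this note.

Several ingredients are classical. The expansion in Step 1 is that of [5], and Step 2 is the standard passage to the limit. The exit times and their counting come from Stroock and Varadhan [12, Section 1.4] and from the last part of Aldous's proof [1], [2, Theorem 16.10]. The device of showing that a limiting pair lies on the diagonal appears in Kallenberg's treatment of convergent Feller semigroups [9, Theorem 19.25] and in the proof of quasi-left-continuity in [6, Theorem 4.3.12]. Condition (D) is the uniqueness of representing measures familiar from Choquet and Korovkin theory [11].

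### Background used

We use optional sampling, Prokhorov's theorem, elementary properties of weak convergence, and regular conditional distributions. We also use two basic facts about Skorokhod space. Neither involves martingales or stopping times, and the textbook route uses both as well.

**(S1)** [6, Proposition 3.5.2 and Lemma 3.7.7]. If $y_n\to y$ in $D_E[0,\infty)$, then $y_n(t)\to y(t)$ at $t=0$ and at every continuity point of $y$. A càdlàg process has at most countably many fixed jump times, that is, times at which it jumps with positive probability.

**(S2)** The Arzelà–Ascoli criterion [6, Corollary 3.7.4]. Put
$$w'(y,\delta,T)=\inf_{(t_i)}\ \max_i\ \sup_{s,t\in[t_{i-1},t_i)}d(y(s),y(t)),$$
where the infimum is over partitions $0=t_0<\dots<t_{n-1}<T\le t_n$ with all gaps greater than $\delta$. Under (C), the sequence $(V^N)$ is tight if, for all $a,T>0$,
$$\lim_{\delta\downarrow0}\ \limsup_{N}\ \mathbb P\big(w'(V^N,\delta,T)>2a\big)=0 .$$

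## 3. Proof of Theorem 1

Stopping times and their $\sigma$-fields refer to $(\mathcal F^N_{t+})$ unless stated otherwise.

### Step 1. The basic inequality

For $f\in\mathcal D(G)$ put $f_N=f+N^{-1/2}g_N+N^{-1}h_N$. Since $G_2^Nf=0$,
$$G^Nf_N-Gf=\varepsilon_f^N+N^{-1/2}(G_0^Ng_N+G_1^Nh_N)+N^{-1}G_0^Nh_N .$$
Hence (P) gives
$$r_N(f,T):=\mathbb E\Big[2\sup_{t\le T}|f_N-f|(X^N_t)+\int_0^T|G^Nf_N-Gf|(X^N_t)\,dt\Big]\longrightarrow0 .$$
Let $\sigma\le\tau<T$ be stopping times, and let $H$ be measurable at time $\sigma$ with $|H|\le1$. Optional sampling for the martingale associated with $f_N$ yields
$$\Big|\,\mathbb E\Big[H\Big(f(V^N_\tau)-f(V^N_\sigma)-\int_\sigma^\tau Gf(V^N_u)\,du\Big)\Big]\Big|\le r_N(f,T).\tag{$*$}$$

No path regularity of that martingale is needed. First replace $\sigma$ by the finitely valued $(\mathcal F^N_t)$-stopping time $T\wedge2^{-j}(\lfloor2^j\sigma\rfloor+1)$, and likewise $\tau$. Then let $j\to\infty$ in $(*)$, using right continuity of $V^N$ and bounded convergence.

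### Step 2. Limit points

Let $V^N\Rightarrow V$ along a subsequence. Take times $s_1,\dots,s_l\le s<t$ and a continuous $\psi:E^l\to[-1,1]$, and put
$$\Phi(y)=\psi\big(y(s_1),\dots,y(s_l)\big)\Big(f(y(t))-f(y(s))-\int_s^tGf(y(u))\,du\Big).$$
By $(*)$, $\mathbb E\Phi(V^N)\to0$. If none of the chosen times is a fixed jump time of $V$, then the bounded functional $\Phi$ is almost surely continuous at $V$ by (S1), so $\mathbb E\Phi(V)=0$.

For arbitrary times, shift them all to the right by an amount that avoids the fixed jump times, and let that amount decrease to $0$. Right continuity again gives $\mathbb E\Phi(V)=0$. This proves (a).

### Step 3. A given exit is unlikely to be quick

Assume (D) and fix $a,T>0$. Define the stopping times
$$\tau^N_0=0,\qquad \tau^N_{k+1}=\inf\{t>\tau^N_k:\ d(V^N_t,V^N_{\tau^N_k})>a\},$$
with $\inf\emptyset=\infty$. Put
$$B^N_k(\delta)=\{\tau^N_k<T,\ \ \tau^N_{k+1}\le\tau^N_k+\delta\},\qquad q(\delta)=\limsup_N\,\sup_k\,\mathbb P(B^N_k(\delta)).$$

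*We claim that $q(\delta)\to0$ as $\delta\downarrow0$.*

Otherwise there are $c>0$, indices $N_n\to\infty$ and $k_n$, and numbers $\delta_n\to0$ in $(0,1]$ such that $\mathbb P(B^{N_n}_{k_n}(\delta_n))\ge c$. Let $\xi_n$ and $\xi_n'$ be the positions of $V^{N_n}$ at the stopping times
$$\sigma_n=\tau^{N_n}_{k_n}\wedge T\qquad\text{and}\qquad\sigma_n'=\tau^{N_n}_{k_n+1}\wedge(\sigma_n+\delta_n).$$
By right continuity, $d(\xi_n,\xi_n')\ge a$ on $B^{N_n}_{k_n}(\delta_n)$. By (C), the pairs $(\xi_n,\xi_n')$ are tight in $E^2$, so along a subsequence they converge in law to a pair $(\xi,\xi')$. The portmanteau theorem gives
$$\mathbb P\big(d(\xi,\xi')\ge a\big)\ge c.\tag{1}$$

On the other hand, for $f\in\mathcal D(G)$ and continuous $\psi:E\to[-1,1]$, inequality $(*)$ gives
$$\big|\mathbb E\big[\psi(\xi_n)\big(f(\xi_n')-f(\xi_n)\big)\big]\big|\le r_{N_n}(f,T+2)+\delta_n\|Gf\|_\infty\longrightarrow0 .$$
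Hence $\mathbb E[f(\xi')\mid\xi]=f(\xi)$. In other words, if $\nu_\xi$ is the conditional law of $\xi'$ given $\xi$, then $(\xi,\nu_\xi)$ lies almost surely in the closed set
$$C_f=\Big\{(x,\nu)\in E\times\mathcal P(E):\ \int f\,d\nu=f(x)\Big\}.$$
Here $\mathcal P(E)$ is the space of probability measures with the weak topology. Since $E\times\mathcal P(E)$ has a countable base, $\bigcap_fC_f$ is the intersection of countably many $C_f$, and so contains $(\xi,\nu_\xi)$ almost surely. By (D), $\nu_\xi=\delta_\xi$. Thus $\xi'=\xi$ almost surely, which contradicts (1) and proves the claim.

### Step 4. With high probability, no exit is quick

Let $B^N(\delta)=\bigcup_kB^N_k(\delta)$ and fix an integer $m\ge1$. On $B^N(\delta)$, either $B^N_k(\delta)$ occurs for some $k<m$, or $\tau^N_m<T$. In the second case, at least half of the first $m$ gaps $\tau^N_{k+1}-\tau^N_k$ are at most $2T/m$. Therefore
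$$\mathbf 1_{B^N(\delta)}\le\sum_{k<m}\mathbf 1_{B^N_k(\delta)}+\frac2m\sum_{k<m}\mathbf 1_{B^N_k(2T/m)},$$
and so
$$\limsup_N\mathbb P(B^N(\delta))\le m\,q(\delta)+2\,q(2T/m).$$
By Step 3, the right side tends to $0$ if we let first $\delta\downarrow0$ and then $m\to\infty$.

Outside $B^N(\delta)$, there is a first $n$ with $\tau^N_n\ge T$. The points $\tau^N_0,\dots,\tau^N_{n-1},\ \tau^N_n\wedge(T+\delta)$ form a partition with gaps greater than $\delta$. On each of its half-open intervals, $V^N$ stays within distance $a$ of its value at the left endpoint. Hence $w'(V^N,\delta,T)\le2a$ outside $B^N(\delta)$, and (S2) gives (b). $\qquad\blacksquare$

**Remark.** Steps 2–4 use nothing about the processes except (C) and $(*)$. They therefore apply unchanged to non-Markovian processes and to any number of time scales.

## 4. The domain condition cannot be weakened

This section is not needed for the proof. It shows that (D) loses no generality.

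**Proposition 2.** *Suppose (D) fails, so that for some $x\in E$ and some probability measure $\nu\ne\delta_x$ we have $\int f\,d\nu=f(x)$ for all $f\in\mathcal D(G)$. Suppose the martingale problem for $G$ has a càdlàg, time-homogeneous Markov solution $Y$ with initial law $\nu$. Then there are processes $X^N$ as in Section 1 that satisfy (C) and (P), but for which $(V^N)$ is not tight.*

For $G=0$ on any domain, a process constant in time serves as $Y$. Thus every condition on the domain that makes [5, Theorem 1] true implies (D). Moreover, if a given $G$ has such solutions for all initial laws, as in the well-posed setting of [5], then the theorem holds for that $G$ if and only if (D) holds.

*Proof.* Let $F=\{0,1\}$ and let $e$ be a standard exponential variable independent of $Y$. Set
$$X^N_t=\begin{cases}(x,0),&t<e/N,\\ (Y_{t-e/N},1),&t\ge e/N.\end{cases}$$
On functions $\varphi\in C_b(E\times F)$ with $\varphi(\cdot,1)\in\mathcal D(G)$, this Markov process has generator
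$$G^N\varphi(v,0)=N\Big(\int\varphi(y,1)\,\nu(dy)-\varphi(v,0)\Big),\qquad G^N\varphi(v,1)=G[\varphi(\cdot,1)](v).$$
Take $G_0^N=G^N$, $G_1^N=G_2^N=0$ and $g_N=h_N=0$. Then
$$\varepsilon_f^N(X^N_t)=-Gf(x)\,\mathbf 1_{\{t<e/N\}},$$
so (P) holds. Up to time $T$, the process $V^N$ stays in $\{x\}\cup Y([0,T])$. A single càdlàg process in a Polish space satisfies compact containment [6, Remark 3.7.3], so (C) holds.

Suppose $(V^N)$ had a limit point $V$. By (S1), $V_0=x$, and $V_t$ has the same law as $Y_t$ for all but countably many $t>0$. Letting $t\downarrow0$ through such times gives $\delta_x=\nu$, a contradiction. $\qquad\blacksquare$

**Example.** Kurtz's theorem is commonly used with the hypothesis that the domain is dense for uniform convergence on compact sets; see, for instance, [7, Theorem 2.3]. This implies (D) if $E$ is compact, if the domain is an algebra, or if the approximations can be kept bounded. Without some such qualification, it does not give tightness.

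Take $E=\{0,1,2,\dots\}$, $G=0$ and
$$\mathcal D(G)=\Big\{f\in C_b(E):\ f(0)=\sum_{j\ge1}2^{-j}f(j)\Big\}.$$
Any function on $\{0,\dots,n\}$ extends to a member of $\mathcal D(G)$: choose $f(n+1)$ suitably and set the remaining values to $0$. So the domain is dense in the above sense. But (D) fails at $x=0$, and Proposition 2 gives a sequence that satisfies (C) and (P) and is not tight.

## References

1. D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978), 335–340.
2. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
3. F. Boenkost and A.-L. Weinel, Ornstein–Uhlenbeck fluctuations for the line counting process of the ancestral selection graph, arXiv:2409.10360.
4. D. Criens, P. Pfaffelhuber and T. Schmidt, The martingale problem method revisited, arXiv:2108.11930.
5. T. Enger and P. Pfaffelhuber, A unified framework for limit results in chemical reaction networks on multiple time-scales, arXiv:2111.15396; *Electron. J. Probab.* 28 (2023), no. 21, 1–33.
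6. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
7. M. Hutzenthaler, P. Pfaffelhuber and C. Printz, Stochastic averaging for multiscale Markov processes with an application to a Wright–Fisher model with fluctuating selection, arXiv:1504.01508.
8. A. Jakubowski, On the Skorokhod topology, *Ann. Inst. H. Poincaré Probab. Statist.* 22 (1986), 263–285.
9. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
10. T. G. Kurtz, Averaging for martingale problems and stochastic approximation, in *Applied Stochastic Analysis*, Lecture Notes in Control and Information Sciences 177, Springer, 1992, 186–209.
11. R. R. Phelps, *Lectures on Choquet's Theorem*, 2nd ed., Lecture Notes in Mathematics 1757, Springer, 2001.
12. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
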